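# A dichotomy for the mim-width of $(K_r,H)$-free graphs with $r\ge 4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $r\ge4$ and every graph $H$, we determine whether the class of $(K_r,H)$-free graphs has bounded mim-width. This solves an open problem of Brettell et al. and settles all the cases left open by Munaro and Yang. The answer depends on $r$: for example, $(K_5,2P_3)$-free graphs have bounded mim-width, while $(K_6,P_3+P_2)$-free graphs do not. In every bounded case, a branch decomposition of bounded width can be found in polynomial time. The same dichotomy holds for sim-width.

**Keywords:** mim-width, sim-width, hereditary graph class, dichotomy, indiscernible sequence

## 1 Introduction

A bound on a width parameter often explains why many hard problems become easy on a graph class. It is therefore natural to ask exactly which classes have bounded width. We study this question for mim-width, introduced by Vatshelle [16].

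A *branch decomposition* of a graph $G$ is a subcubic tree whose leaves are the vertices of $G$. Each edge of the tree splits $V(G)$ into two parts $A$ and $\overline A$, and $G[A,\overline A]$ denotes the bipartite graph of edges between them. The *mim-width* of the decomposition is the largest size of an induced matching in any of these bipartite graphs. The *mim-width* of $G$ is the minimum over all decompositions. Counting only matchings that are induced in $G$ itself gives *sim-width* [8].

The mim-width of a class is *quickly computable* if a decomposition of bounded mim-width can be found in polynomial time. On such a class, all problems expressible in $\mathsf{A\&C\ DN}$ logic, such as Dominating Set and Feedback Vertex Set, are polynomial-time solvable [1].

Brettell et al. [4] began the classification of classes with two forbidden induced subgraphs. When one of the two is complete, they proved the following. We use the corrected formulation from [12].

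**Theorem 1** ([4]). *Let $r\ge4$. If $H\subseteq_i sP_1+P_5$ or $H\subseteq_i tP_2$ for some $s,t$, then the mim-width of $(K_r,H)$-free graphs is bounded and quickly computable. For every other $H$ it is unbounded, except possibly when $H=sP_1+tP_2+uP_3$ with $u\ge1$ and $t+u\ge2$.*

**Open Problem 1** ([4, 12]). *Classify the remaining cases of Theorem 1.*

Munaro and Yang [12] proved unboundedness for $(K_5,P_3+P_2+P_1)$-free graphs and for $(K_4,P_3+2P_2+P_1,2P_3+P_2)$-free graphs. This left infinitely many cases:

- $r\ge5$, and $H$ is $P_3+P_2$ or $2P_3$;
- $r=4$, and $H$ is $P_3+2P_2$, $P_3+P_2+sP_1$ or $2P_3+sP_1$.

Later work on $uP_3$-free graphs gave colouring algorithms by other methods [5, 7], and used the constructions of [12] to separate width parameters [13]. To our knowledge, none of the cases above has been decided.

### 1.1 Our Results

We solve Open Problem 1 completely.

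**Theorem 2.** *Let $r\ge4$ and let $H$ be a graph. The class of $(K_r,H)$-free graphs has bounded mim-width if and only if one of the following holds:*

- *$H\subseteq_i sP_1+P_5$ or $H\subseteq_i tP_2$, for some $s,t$;*
- *$r=5$ and $H\subseteq_i 2P_3$;*
- *$r=4$ and $H\subseteq_i 2P_3+P_1$.*

*In these cases the mim-width is quickly computable. In all other cases the sim-width is unbounded as well.*

The new ingredients are two bounded classes (Section 3) and three unbounded ones (Section 4).

**Theorem 3.** *The mim-width of $(K_5,2P_3)$-free graphs and of $(K_4,2P_3+P_1)$-free graphs is bounded and quickly computable, even if the tree is required to be a caterpillar.*

**Theorem 4.** *The classes of $(K_6,P_3+P_2)$-free, $(K_4,P_3+P_2+2P_1)$-free and $(K_4,P_3+2P_2)$-free graphs have unbounded mim-width.*

Theorem 3 does not follow from a bound on clique-width, which is already unbounded for $2P_3$-free bipartite graphs [10]. Instead, we split the edges into a set containing no large induced matching and a graph of bounded pathwidth. We organise the Ramsey arguments with indiscernible sequences, a standard model-theoretic tool whose finite version appears, for example, in [6, 9].

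For Theorem 4 we add edges to a subdivided wall, as in [4, 11, 12]. The idea of avoiding cliques by omitting the edge between two neighbours of a branch vertex is due to Munaro and Yang [12].

## 2 Preliminaries

We write $u\sim v$ for adjacency, $+$ for disjoint union, and $\subseteq_i$ for the induced subgraph relation. "Almost all" means all but finitely many. Let $S_L$ be the subdivided claw whose three legs have length $L$.

**Lemma 5** ([4]). *Elementary walls have unbounded mim-width, and subdividing an edge does not decrease mim-width.*

**Lemma 6** ([3, 14]). *For every $L$ there is $w$ such that the following holds. The vertices of a graph with no subgraph $S_L$ can be ordered, in polynomial time, so that every matching between an initial segment and its complement has at most $w$ edges.*

Indeed, such a graph has no $S_L$ minor and hence has bounded pathwidth. It suffices to order its vertices by their first bag in a path decomposition.

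We use the following standard facts from model theory [15]. Call a structure *large* if it is $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous. Every infinite structure has a large elementary extension. In a large structure, countable tuples of the same type are *conjugate*, that is, related by an automorphism.

A sequence $(t_i)_{i\in\mathbb Q}$ of tuples is *indiscernible* if the type of $(t_{i_1},\dots,t_{i_n})$, for $i_1<\dots<i_n$, depends only on $n$. By Ramsey's theorem and compactness, from any infinite sequence we can *extract* an indiscernible one. It satisfies every formula that held for all increasing subsequences of the original. In particular, if a tuple $t'$ extends $t$, then any indiscernible sequence through $t$ is conjugate to the restriction of one through $t'$.

## 3 Boundedness results

Fix one of the two classes of Theorem 3. Its graphs can be properly coloured in polynomial time with a constant number $\kappa$ of colours. To see this, take a maximal collection of pairwise anticomplete induced $P_3$'s. It has at most six vertices, and the vertices with no neighbour in it induce a disjoint union of cliques. The six neighbourhoods have smaller clique number and are coloured recursively.

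A *model* is a possibly infinite graph that avoids the two forbidden induced subgraphs, with a proper $\kappa$-colouring given by unary predicates. Every model is $(2P_3+P_1)$-free.

### 3.1 Reduction to heavy edges

Let $t$ be a finite tuple of vertices in a large model. A *sequence* will mean a non-constant indiscernible sequence $(t_i)_{i\in\mathbb Q}$ with $t_0=t$. For an entry $u$ of $t$, the corresponding entries $u_i$ are its *copies*. The tuple always contains the vertices under discussion; by Section 2, we may enlarge it freely. We may also reverse the order of the indices.

Write $u\to v$ if $u_i\sim v_j$ for all $i<j$, and $u\Rightarrow v$ if $u\to v$ but not $v\to u$. Along a given sequence, the pair $uv$ is:

- *empty*, *half* or *full* if none, one or both of $u\to v$ and $v\to u$ hold;
- *matched* if it is empty and $u\sim v$;
- *complete* if it is full and $u\sim v$.

An edge $uv$ is *heavy* if it is matched along some sequence, which we then call a *$uv$-sequence*. Let $R$ be the graph of heavy edges. It is invariant under automorphisms.

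**Proposition 7.** *There is $L$ such that, in every large model, $R$ has no subgraph $S_L$.*

*Proof of Theorem 3 from Proposition 7.* An edge satisfies a formula $\varphi(x,y)$ if one of its orientations does. Call $\varphi$ *sparse* if, for some $m$, no model has an induced matching of $m$ edges satisfying $\varphi$. A finite disjunction of sparse formulas is sparse.

In a large model, an edge $uv$ satisfying no sparse formula is heavy. Indeed, let $\psi$ hold for $(u,v)$. The formula "$\psi(x,y)$, and no induced matching of $m$ edges satisfies $\psi$" is sparse. Hence $\psi$ is satisfied by arbitrarily large induced matchings. By saturation, there is an infinite induced matching of pairs with the type of $(u,v)$. Extraction and conjugation give a $uv$-sequence.

Thus no model contains a copy of $S_L$ whose edges satisfy no sparse formula. By compactness, there is a single sparse formula $\varphi$, with bound $m$, such that in every model the edges not satisfying $\varphi$ contain no $S_L$.

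Given a finite graph in the class, colour it, evaluate $\varphi$, and apply Lemma 6 to the edges not satisfying $\varphi$. This takes polynomial time. Take the caterpillar given by the resulting order, and let $M$ be an induced matching in one of its cuts. At least $|M|/\kappa^2$ edges of $M$ have the same colour on each side of the cut, and these form an induced matching of the whole graph. Hence $|M|\le\kappa^2(m+w)$. ∎

### 3.2 Heavy edges along sequences

Fix a large model $G$. Let $N_u(z)$ be the set of neighbours of $z$ that have the colour of $u$. Two vertices $z,z'$ *cross on $u$* if both $N_u(z)\setminus N(z')$ and $N_u(z')\setminus N(z)$ have at least two elements.

**Observation 8.** *If $z,z'$ cross on $u$ and have a common non-neighbour of the colour of $u$, then $z\sim z'$. If $G$ is $2P_3$-free, the common non-neighbour is not needed.*

Suppose that $uv$ is matched. Then $u_0$ and $u_1$ have the common non-neighbour $v_2$, so they do not cross on $v$. By indiscernibility,
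$$N_v(u_i)\setminus N(u_j)=\{v_i\}\tag{1}$$
holds for all $i<j$, or for all $i>j$. When (1) holds, we call $u_j$ a *shadow* of $u_i$ for the edge $uv$.

**Lemma 9.** *If $u\Rightarrow z\Rightarrow v$, then $v\to u$. Moreover, $u\sim v$ if $z$ is adjacent to neither of them, and $uv$ is complete if $G$ is $2P_3$-free.*

*Proof.* For all $i,j$, the vertices $u_i,v_j$ cross on $z$. If $j<k<i$, then $z_k$ is a common non-neighbour. Apply Observation 8. ∎

Let $K$ be a matched edge or a triangle of matched edges, and suppose that $z$ forms a non-empty pair with every vertex of $K$. By Lemma 9, either $z\to u$ for all $u\in K$, or $u\to z$ for all $u\in K$. We say that $z$ has a *common side* for $K$.

Two sequences $\sigma,\tau$ *separate* heavy edges $e,f$ if only $e$ is matched along $\sigma$ and only $f$ along $\tau$. If no two sequences separate them, $e$ and $f$ are *comparable*. In that case, one of them is matched whenever the other is.

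**Lemma 10.** *Let $\sigma,\tau$ separate the heavy edges $uv,vw$.*

1. *Every shadow of $u$ on $\sigma$ is adjacent to every shadow of $w$ on $\tau$.*
2. *If $vw$ is half along $\sigma$, then $uw$ is complete along $\sigma$.*

*Proof.* For the first part, the shadow of $u$ is adjacent to infinitely many copies of $v$ on $\tau$ and to only one on $\sigma$. The reverse holds for the shadow of $w$. So they cross on $v$, and $v$ is a common non-neighbour.

For the second part, assume $v\Rightarrow w$ along $\sigma$, and let $l\le i$. A conjugate of $\tau$ through $t_i$ gives infinitely many vertices in $N_v(u_i)\setminus N(w_i)$. By Observation 8, $|N_v(w_l)\setminus N(w_i)|\le1$, so almost all of these vertices are non-adjacent to $w_l$. The $v_k$ with $k<l$ are adjacent to $w_l$ but not to $u_i$, and those with $k>i$ are adjacent to neither. Hence $u_i\sim w_l$. Finally, $v\Rightarrow w\Rightarrow u$ is excluded by Lemma 9. ∎

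It follows that *every vertex has at most one $R$-neighbour of each colour*. Indeed, suppose that $u,w$ are $R$-neighbours of $v$ with the same colour. If $uv$ and $vw$ were matched along one sequence, the paths $u_iv_iw_i$ would induce $3P_3$. So the two edges can be separated, and Lemma 10(1) gives an edge inside a colour class.

From now on, all tuples are connected in $R$. If one entry were constant along a sequence, then all entries would be. Hence all copies of all entries are distinct.

**Lemma 11.** *Let the heavy edge $uv$ be full along a sequence, and let $U_s$ be an infinite set of shadows of $u_s$ for the edge $u_sv_s$. Then $G$ contains an induced $2P_3$. Moreover, for every vertex $z$ and all but at most one $s$, either $z\sim v_s$ or $z$ is adjacent to almost all of $U_s$. In particular:*

1. *a vertex of the colour of $u$ is adjacent to all but at most one $v_s$;*
2. *any finitely many vertices, each adjacent to only finitely many $v_s$, have a common neighbour of the colour of $u$.*

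*Proof.* By (1), $U_s$ is anticomplete to $v_s$ and complete to $v_{s'}$ for $s'\ne s$. Thus $v_s,v_{s'}$, together with any two vertices from each of $U_s$ and $U_{s'}$, induce $2P_3$. The vertex $z$ has a neighbour in every such $2P_3$. ∎

**Lemma 12.** *Let $uvw$ be an induced path of $R$. One of the following holds.*

- *(a) $u\sim w$.*
- *(b) $u\not\sim w$, and $uv,vw$ are comparable. Moreover, $w$ is adjacent to almost all of $N_u(v)$, and $u$ to almost all of $N_w(v)$.*
- *(c) $u\not\sim w$, and each of $uv,vw$ is full whenever the other is matched. We then call the path twisted.*

*In cases (a) and (b), $uw$ is non-empty along every sequence.*

*Proof.* In case (a), $uw$ is never empty because it is not heavy. So let $u\not\sim w$. If $uv,vw$ are never matched together, then Lemma 10(2) gives (c).

Otherwise, take a sequence along which both are matched. Along any such sequence $uw$ is non-empty, as $G$ is $3P_3$-free. Let $v_k$ be a shadow of $v_0$ for the edge $vu$. The non-adjacent vertices $v_k,w_0$ have the common non-neighbour $u_0$, and $N_u(w_0)\setminus N(v_k)$ is infinite. Hence $|N_u(v_k)\setminus N(w_0)|\le1$, and so $w$ is adjacent to almost all of $N_u(v)$. The other statement is symmetric. It follows that $uw$ is also non-empty whenever $uv$ or $vw$ is.

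Finally, two sequences separating $uv,vw$ would make $u,w$ cross on $v$. This is impossible, since $v_k$ is a common non-neighbour. ∎

**Lemma 13.** *Let $ab,bc,bd$ be matched, and suppose that $ac,ad$ are not heavy. Then some $a_i,c_j,d_k$ form a triangle. The indices can be taken distinct unless $cd$ is matched.*

*Proof.* By Lemma 12, $ac$ and $ad$ are non-empty. If $cd$ is matched, use a common side of $a$. Otherwise all three pairs are non-empty, and a suitable order of the indices exists unless, up to symmetry, $a\Rightarrow c\Rightarrow d\Rightarrow a$. In that case $a_0,d_1$ are non-adjacent and cross on $c$. This gives an induced $2P_3$, and a copy of $b$ completes it to $2P_3+P_1$. ∎

An induced path $uvw$ of $R$ is *defective* along a sequence if its two edges are matched and $uw$ is not complete. We consider three configurations in $R$.

- An *open claw* consists of three induced paths $bxx'x''$, for $x\in\{a,c,d\}$, that share only $b$ and have $a,c,d$ pairwise non-adjacent in $R$.
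- An *open triangle* is a triangle $abc$ with three disjoint induced paths $xx'x''$, for $x\in\{a,b,c\}$, such that $x$ is the only $R$-neighbour of $x'$ in the triangle.
- A *branching triangle* is a triangle with three disjoint induced paths starting at its vertices, each having more than $3\kappa^2$ vertices.

The graph $R$ has maximum degree less than $\kappa$. So, for large $L$, each leg of a subgraph $S_L$ can be shortened to a long induced path from the centre. This gives an open claw or a branching triangle. To prove Proposition 7, it remains to exclude both.

### 3.3 $(K_5,2P_3)$-free graphs

Here, by Lemma 11, a heavy edge is matched or half along every sequence. In particular, no path is twisted. We also use the following restatement of $2P_3$-freeness.

> (2) If $z\not\sim z'$, then two vertices of one colour in $N(z)\setminus N(z')$ cannot be anticomplete to two vertices of one colour in $N(z')\setminus N(z)$.

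**Claim 14.** *Let $uvwx$ be a path of $R$ with $uw,vx$ not heavy. Then $ux$ is non-empty along every sequence. It is full if $vw$ is matched, and complete if all three edges are matched.*

*Proof of Claim 14.* We first show that no pair $yz$ is full along one sequence and empty along another. For $y\sim z$, this is Lemma 11. Let $y\not\sim z$. Along the first sequence $z_0,z_1$ do not cross on $y$, so infinitely many $s$ satisfy $N_y(z_s)\setminus N(z_0)=\{y_0\}$. By conjugation, along the second sequence each $y_i$ has infinitely many neighbours of the colour of $z$ that are adjacent to no other $y_j$. Then $y_0,y_1$ cross, a contradiction.

It therefore suffices to consider a sequence along which $vw$ is matched. Suppose that $u_i\not\sim x_j$. By (2), one of the following holds:

- (α) almost all copies of $w$ adjacent to $u_i$ are adjacent to $x_j$;
- (β) almost all copies of $v$ adjacent to $x_j$ are adjacent to $u_i$.

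Since $uw$ is non-empty and $wx$ is not full, (α) forces both to be half, in the same direction as seen from $w$. Likewise, (β) forces $vx$ and $uv$ to be half. This proves the last assertion.

Suppose now that $ux$ is not full, and take $i\ne j$. By symmetry, we may assume that (α) holds, with $w\Rightarrow u$ and $w\Rightarrow x$. Then $i<j$. By Lemma 9 we cannot have $x\Rightarrow u$, so $ux$ is empty. For $i>j$, condition (α) fails, so (β) holds and $uv$ is half.

In particular, $ux$ is full whenever $uv$ and $vw$ are both matched. Since $uw$ is not complete along the present sequence, Lemma 10(2) shows that $vw$ is matched along every $uv$-sequence. So $ux$ is full along one sequence and empty along another, a contradiction. ∎

**Claim 15.** *Let $u'uvww'$ be a path of $R$ with $u'v,vw'$ not heavy and $uvw$ defective. Then $u'w$ and $uw'$ are full, and one of the following holds.*

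1. *The pair $u'w'$ is full.*
2. *Up to reversing the indices, $u'\Rightarrow u$, $w\Rightarrow w'$ and $w'\Rightarrow u'$, and at least one of $vw',u'v$ is full. If $vw'$ is full, then $\{w'_{-2},u'_{-1},u_0,v_0\}$ is a clique. If $u'v$ is full, then $\{v_0,w_0,w'_1,u'_2\}$ is a clique.*

*Moreover, no entry $z$ satisfies $y\to z$ for all five vertices $y$ of the path, or $z\to y$ for all five.*

*Proof of Claim 15.* The pairs $u'w,uw'$ are full by Claim 14. Choose $u_k\not\sim w_l$ with $|k|,|l|<1$. By (2) and indiscernibility, $u'_i\sim w'_j$ whenever $i\ne j$, $|i|,|j|>1$, $u'_i\not\sim u_0$ and $w'_j\not\sim w_0$. If $i$ and $j$ can have the same sign, then $u'w'$ is full.

So if outcome 1 fails, we may assume $u'\Rightarrow u$, $w\Rightarrow w'$ and $w'\Rightarrow u'$. Common sides give $u'\to v\to w'$, and by Lemma 9 these two pairs are not both half. The stated cliques follow.

In outcome 1, $\{u_0,u'_0,w_j,w'_j\}$ is a clique for some $j\ne0$. So the copies of the path always contain a $K_4$, which a distant copy of $z$ would extend to a $K_5$. ∎

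**Claim 16.** *$R$ has no open claw.*

*Proof of Claim 16.* If possible, take a sequence along which $bx$ and $xx'$ are both matched for some $x\in\{a,c,d\}$. Otherwise take any $ab$-sequence. In both cases, we may assume that $ab$ is matched.

**Case 1:** One of $abc$, $abd$, $cbd$ is defective, say $abc$.

The pairs $a'd,c'd$ are full by Claim 14. If $b\Rightarrow d$, then also $a\to d$ and $c\to d$, contradicting Claim 15 for $a'abcc'$. The same argument excludes $d\Rightarrow b$, so $bd$ is matched.

Take the triangle $a_ic_jd_k$ of Lemma 13. If $a'c'$ is full, adding $a'_i,c'_j$ gives a $K_5$. Hence outcome 2 of Claim 15 holds for every defective path with middle vertex $b$. Its two outer edges are therefore half, one directed towards $b$ and one away from $b$.

Adding $d_0$ to the cliques of outcome 2 shows that $a\not\sim d$ if $bc'$ is full, and $c\not\sim d$ if $ba'$ is full. So a second path is defective, and $aa',cc',dd'$ are all half. By the choice of the sequence and Lemma 10(2), both $ba'$ and $bc'$ are then full. Hence all three paths are defective. But two of the three outer edges have the same direction, a contradiction.

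**Case 2:** None of these paths is defective.

Choose copies of $c$ and $d$ adjacent to $b_0$. Use index $0$ when the edge to $b$ is matched, and distinct non-zero indices otherwise. With $a_0,b_0$ they form a clique $K$ of size 4. This follows from common sides and the fact that, by Lemma 9, $cd$ is full if $bc,bd$ are both half.

If $aa'$ is half, then Claim 14 shows that a copy of $a'$ on its common side for $ab$ extends $K$. So $aa'$ is matched. As $a'_0$ does not extend $K$, Claim 14 gives $a'\not\sim b$.

Apply Claim 15 to $a''a'abc$ and $a''a'abd$. The pairs $a''b,a'c,a'd$ are full. Suppose that $a''c,a''d$ are full too. Shift the triangle $K\setminus\{a_0\}$ to a side of $0$ on which $a'_0$ is adjacent to the copies of $b$. Adding $a'_0,a''_0$ gives a $K_5$.

We may thus assume that $a''\Rightarrow a'$ and $b\Rightarrow c\Rightarrow a''$. Moreover, either $a''d$ is full or $b\Rightarrow d\Rightarrow a''$. If $a\to a''$, then a distant copy of $a''$ extends $K$. So $a''\Rightarrow a$, and $ac$ is complete by Lemma 9. Therefore $\{c_{-2},a''_{-1},a'_0,a_0\}$ is a clique.

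Note that $d\to c$, whether $bd$ is matched or half. If $d\to a$, then $d_{-3}$ extends this clique. Otherwise $a\Rightarrow d$, so $bd$ is half and $cd$ is full. Also $a''d$ is full, since $a\Rightarrow d\Rightarrow a''$ would make $aa''$ complete. Then $d_1$ extends the clique. ∎

Every triangle of $R$ has a sequence along which all its edges are matched. Indeed, its edges are pairwise comparable, since otherwise Lemma 10(2) would make a heavy edge complete.

**Claim 17.** *$R$ has no open triangle.*

*Proof of Claim 17.* Take a sequence along which the triangle is matched. By Claim 14, $a'b',b'c',c'a'$ are full. We make two observations, which also hold after permuting $a,b,c$.

*First, $a'ab$ or $b'ba$ is defective.* Suppose not. Take $a'_0$ if $aa'$ is matched, and otherwise a copy of $a'$ on its common side for $ab$. Do the same for $b'$, and take a copy of $c'$ on its common side for $ab$. Keep the non-zero indices distinct. By Claim 14, these three vertices form a $K_5$ with $a_0,b_0$.

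*Second, if $a'ab$ is defective, then $a''c'$ is not full.* Otherwise $z=c'$ contradicts Claim 15 for $a''a'abb'$.

Suppose that $a'ab$ and $a'ac$ are both defective. By the first observation, one of $bb',cc'$ is matched, say $cc'$. Then Claim 15 for $a''a'acc'$ makes $a''c'$ full, contradicting the second observation.

Up to symmetry, the defective paths among these six are therefore exactly $a'ab$, $b'bc$ and $c'ca$. In particular, $aa',bb',cc'$ are matched and $a'c,b'a$ are complete. Also, $a''b'$ is full by Claim 15, and $a''c$ is full by Claim 14.

For a suitable $j\ne0$, the set $\{a'_0,a_0,c_0,b'_j\}$ is a clique. No copy of $a''$ extends it, so $a'a''$ is matched and, by Claim 14, $a''\not\sim a$. The copies $c_i$ with $i\ne0$ are adjacent to $a''_0$ but not to $a_0$, and infinitely many copies of $c'$ are adjacent to $a_0$. By (2), $a''_0\sim c'_k$ for some $k\ne0$. Choosing $l\notin\{0,k\}$ with $b'_l\sim c_k$, we obtain the clique $\{a''_0,a'_0,c_k,c'_k,b'_l\}$, a contradiction. ∎

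**Claim 18.** *$R$ has no branching triangle.*

*Proof of Claim 18.* Let $Q$ be such a triangle, and let $D_i$ be the set of vertices at distance $i$ from $Q$ in $R$. We show that distinct $x,y\in D_2$ are at distance at least 4 in $R$.

Suppose not, and take a sequence along which $Q$ is matched. By Lemma 12 and Claim 14, both $x$ and $y$ have a common side for $Q$, and some copies of $x$ and $y$ are adjacent. If they share a side, we obtain a $K_5$. Otherwise, we may assume that $x\to q\to y$ for all $q\in Q$, and that $x\Rightarrow p$ and $p'\Rightarrow y$ for some $p,p'\in Q$. Applying (2) to distant copies of $p$ and $p'$ gives $x_{-1}\sim y_1$, and again we obtain a $K_5$.

Each of the three paths reaches $D_3$. So there are distinct $x,y,z\in D_2$ with $R$-neighbours $x^+,y^+,z^+\in D_3$ and $x^-,y^-,z^-\in D_1$. The last three vertices are distinct and pairwise non-adjacent in $R$. Let $Q'\subseteq Q$ be a minimal set containing an $R$-neighbour of each of them.

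If $|Q'|=1$ we have an open claw, and if $|Q'|=3$ an open triangle. Otherwise, say $Q'=\{p,q\}$, where in $Q'$ the vertex $x^-$ is $R$-adjacent only to $p$, and $y^-$ only to $q$. If $z^-$ is $R$-adjacent to both, then $pqz^-$ is an open triangle. If it is $R$-adjacent to only one, say $p$, then $px^-xx^+$, $pz^-zz^+$ and $pqy^-y$ form an open claw. All cases contradict Claim 16 or Claim 17. ∎

### 3.4 $(K_4,2P_3+P_1)$-free graphs

In this class heavy edges may be full, and twisted paths may occur.

**Claim 19.** *Let $uvw$ be defective, and let $z$ be a vertex adjacent to at least six copies of $v$. Then $z$ has a neighbour in every induced $P_3+P_1$ formed by copies of $u$ and $w$. In particular, $z$ is adjacent to $u_i$ or $w_i$ for all but at most three $i$.*

*Proof of Claim 19.* Otherwise, adding $z$ and two of its neighbours $v_k$ with unused indices gives $2P_3+P_1$. For the second statement, assume $u\to w$ and let $h<i<j<j'$. The path $w_ju_iw_{j'}$ induces $P_3+P_1$ together with $w_i$ if $u\not\sim w$, and together with $w_h$ if $u\Rightarrow w$. ∎

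**Claim 20.** *Let $a,c,d$ be distinct $R$-neighbours of $b$. Suppose that $bd$ is full along a $bc$-sequence $\sigma$, and $bc$ is full along a $bd$-sequence $\tau$. Then $ab,bc,bd$ are matched along a common sequence, and $ac$ or $ad$ is heavy. In particular, the middle vertex of a twisted path has degree 2 in $R$.*

*Proof of Claim 20.* We first note the following.

> (∗) Every copy of $c$ on $\sigma$ other than $c$ is adjacent to every copy of $d$ on $\tau$ other than $d$.

Indeed, they cross on $b$ by Lemma 11(1), and $b$ is a common non-neighbour.

Next, we show that there is no triangle $xyz$ in which $y,z$ have the colours of $c,d$, and $x$ has a neighbour $b^*$ of the colour of $b$. Let $t_l$ denote the terms of $\sigma$. Let $\tau_l$ be a conjugate of $\tau$ through $t_l$, and let $B_l$ be the set of shadows of $b_l$ on $\tau_l$ for the edge $bd$. By Lemma 11 along $\sigma$, we can fix $l$ such that:

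- $b^*\sim d_l$;
- $z$ is adjacent to almost all of $B_l$;
- $x$ is adjacent to $d_l$ or to almost all of $B_l$.

By Lemma 11(1) along $\tau_l$, the vertex $y$ is also adjacent to almost all of $B_l$. Since $G$ is $K_4$-free, $x$ is non-adjacent to almost all of $B_l$, and so $x\sim d_l$. Now apply Lemma 11 to $cb$ along $\tau_l$. It gives a term $t'\ne t_l$ of $\tau_l$ whose copy of $c$ has a shadow $c^*$, on a conjugate of $\sigma$ through $t'$, adjacent to both $x$ and $b^*$. By (∗) at $t'$, we have $c^*\sim d_l$. Thus $\{x,b^*,c^*,d_l\}$ is a clique, a contradiction.

We now look for such a triangle with $x$ a copy of $a$. If $ab$ is matched along $\sigma$, then $a_0$ is adjacent to some $c_l$ by Lemma 12, and Lemma 11(2) supplies the third vertex. So $ab$ is not matched along $\sigma$, nor, by symmetry, along $\tau$.

Let $\pi$ be an $ab$-sequence, and suppose that $bd$ is not matched along $\pi$. By Lemma 10(1), a shadow $a^+$ of $a$ on $\pi$ is adjacent to a shadow $d^+$ of $d$ on $\tau$. If $bc$ is not matched along $\pi$, then a shadow of $c$ on $\sigma$ is adjacent to both. If it is matched, then $a^+$ is adjacent to a copy $c_k$ on $\pi$ with $k\ne0$. By Lemma 11(1), $c_k$ and $d^+$ cross on $b$, and $b$ is a common non-neighbour. In both cases we have a forbidden triangle.

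Hence $bd$, and by symmetry $bc$, is matched along $\pi$. By Lemma 13, $ac$ or $ad$ is heavy. ∎

**Claim 21.** *$R$ has no open claw.*

*Proof of Claim 21.* The vertices $a,c,d$ do not form a triangle of $G$. By Claim 20 and Lemma 12(b), for non-adjacent $x,y\in\{a,c,d\}$ and along every sequence,
$$x\to b\ \text{ implies }\ x\to y,\qquad\text{and}\qquad b\to x\ \text{ implies }\ y\to x.\tag{3}$$

**Case 1:** $a\not\sim c$, and $d$ is adjacent to both.

Take a $bd$-sequence. If $ab$ is not matched, then $a$ has a common side for $bd$, and by (3) a copy of $a$ extends the triangle $b_0c_0d_0$. So $ab$, and likewise $bc$, is matched. Thus $abc$ is defective.

Suppose that $dd'$ is not matched. Then some vertex is adjacent to both $b_i$ and $d_i$ for six indices $i$. If $bd'$ is non-empty, this follows from a common side of $d'$. Otherwise $bdd'$ is twisted, and it follows from Lemma 11(2). By Claim 19, this vertex is also adjacent to $a_i$ or $c_i$ for one of these indices, giving a $K_4$. So $dd'$ is matched and $bd'$ is non-empty.

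If $bdd'$ is defective, then Claim 19, with $z=a_0$ and $z=c_0$, shows that $ad'$ and $cd'$ are full. Then $d'_k$ extends the triangle $a_ic_jd_k$ of Lemma 13. Hence $b\sim d'$, and so $d'$ is adjacent to neither $a$ nor $c$.

Assume $a\to c$, and apply Claim 19 with $z=d'_0$. The sets $\{c_1,a_0,c_2,c_0\}$ and $\{a_{-1},c_0,a_{-2},a_0\}$ give $d'\to c$ and $a\to d'$. If $ad$ were half, then $a_0$ and three copies of $d$ with non-zero indices would induce a $P_3+P_1$ containing no neighbour of $d'_0$. So $ad$ is full, and likewise $cd$. Then $\{a_{-1},d_0,d'_0,c_1\}$ is a clique, a contradiction.

**Case 2:** $a\not\sim c$ and $a\not\sim d$.

If also $c\not\sim d$, then $ab,bc,bd$ are pairwise comparable. In that case, name the vertices so that $ab$ is matched whenever $bc$ or $bd$ is.

The edge $ab$ is matched along every sequence. Suppose not. If $c\sim d$, then by (3) a copy of $a$ extends the triangle $b_0c_0d_0$. If $c\not\sim d$, then none of the three edges is matched. Choose copies of $a,c,d$ adjacent to $b_0$, with distinct non-zero indices; by (3) they are pairwise adjacent.

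Take an $aa'$-sequence. Along it, $a'b$ is non-empty. We show that $a'x$ is full for $x\in\{c,d\}$.

Let $k\ne l$ with $a'_k\not\sim x_l$. Let $j,j'\notin\{k,l\}$ be distinct with $a_j,a_{j'}\sim x_l$. Then $P=\{a_j,x_l,a_{j'},a_l\}$ induces a $P_3+P_1$ anticomplete to $a'_k$. Therefore:

> (4) At most one vertex of $N_b(a'_k)$ has no neighbour in $P$.

In particular, almost all copies of $b$ adjacent to $a'_k$ are adjacent to $x_l$. Suppose that $a'x$ is not full. We may assume that $a'_k\not\sim x_l$ for all $k<l$.

If $bx$ is not full, this forces $b\Rightarrow x$ and $b\Rightarrow a'$. The containment then fails for $k>l$, so $x\Rightarrow a'$. Now Lemma 9 gives $a'\to b$, a contradiction.

If $bx$ is full, then so is $ax$, by (3). By Lemma 11, for some $l>k$, the vertex $a'_k$ is adjacent to infinitely many shadows of $b_l$ for the edge $b_lx_l$. These are non-adjacent to $x_l$, and also to $a_l$, because $ab$ is matched along every sequence. Choose $j,j'$ so that $a_l$ is a shadow of $a_j$ and of $a_{j'}$ for the edge $ab$. By (1), almost all of those vertices are then non-adjacent to $a_j$ and $a_{j'}$, contradicting (4).

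Thus $a'c$ and $a'd$ are full. If $c\sim d$, a copy of $a'$ extends the triangle $b_0c_0d_0$. If $c\not\sim d$, then by Lemma 9 the non-empty pairs $ac,cd,da$ do not form a cycle of half pairs. So there is a triangle $a_ic_jd_k$ with distinct indices, and $a'_i$ extends it. ∎

**Claim 22.** *$R$ does not contain distinct triangles $pqx$ and $pqy$ together with an edge $xx'$ such that $x'p,x'q$ are not heavy.*

*Proof of Claim 22.* Suppose that it does. Then $x\not\sim y$, and by Claim 20 no twisted path has middle vertex $p$, $q$ or $x$.

The edges $pq,px,py$ are never matched together. Otherwise $x'$ has a common side for $pq$. By Claim 19, $x'_0$ is then adjacent to $p_i$, $q_i$ and one of $x_i,y_i$ for some $i$, giving a $K_4$. The same holds for $pq,qx,qy$. From now on, $x$ and $y$ play symmetric roles.

Take a $pq$-sequence, and assume that $px$ is not matched. If $qx$ is not matched either, then $x$ has a common side for $pq$, and by Lemma 12(b) a copy of $x$ extends the triangle $p_0q_0y_0$. So $qx$ is matched. Consequently $qy$ is not matched, and the same argument shows that $py$ is matched.

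If $px$ is full, Lemma 11(2) extends the triangle $p_0q_0y_0$. So $px$ is half. Since $px,py$ are comparable, they are matched along some sequence, and $pq$ is not matched along it. Lemma 10(2) now makes $qx$ complete along our $pq$-sequence, a contradiction. ∎

**Claim 23.** *$R$ has no branching triangle.*

*Proof of Claim 23.* Let $abc$ be such a triangle. Write the path starting at $a$ as $a^0a^1\cdots$, and put $a^{-1}=c$. Suppose that $a^1b$ is heavy, and let $i$ be maximal such that $a^1b,\dots,a^ib$ are all heavy. Then $(p,q,x,y,x')=(b,a^{i-1},a^i,a^{i-2},a^{i+1})$ contradicts Claim 22. By symmetry, $abc$ is therefore an open triangle. By Claim 20, none of its vertices is the middle vertex of a twisted path. Moreover, no two of its edges satisfy the hypothesis of that claim.

Suppose first that the three edges are never matched together. We show that no two of them are. Let $ac,bc$ be matched along $\rho$, and let $\sigma$ be an $ab$-sequence. By symmetry, $ac$ is not matched along $\sigma$. Since $bc$ is matched along $\rho$, Lemma 10(2) shows that $ab$ is full along $\rho$. Hence $ac$ is half along $\sigma$, and Lemma 10(2) makes $bc$ complete along $\sigma$. Now $ab,bc$ contradict Claim 20.

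As $G$ is $K_4$-free, we may assume $c'\not\sim a$. If also $c'\not\sim b$, take an $ab$-sequence. The vertex $c$ has a common side for $ab$, and by Lemma 12(b) some $\{c_0,c'_0,a_i,b_i\}$ is a clique. If $c'\sim b$, take a $bc$-sequence; in the same way, some $\{a_i,b_0,c_0,c'_0\}$ is a clique. Both are impossible.

So there is a sequence along which the triangle is matched. The edges $aa',bb',cc'$ are matched too, since otherwise one of $a',b',c'$ would have a common side for the triangle.

We may assume $a'\not\sim b$. Claim 19, applied to $a'ab$ and $z=b'_0$, shows that $a'b'$ is full. As $b'$ has a common side for $ac$, the set $\{a'_0,a_0,c_0\}$ cannot be a triangle. So $a'\not\sim c$, and $a'c'$ is full as well. By symmetry, $b'c'$ is full. Choose distinct non-zero $k,l$ with $b'_k,c'_l\sim a_0$. Then $\{a_0,a'_0,b'_k,c'_l\}$ is a clique, a contradiction. ∎

Claims 16, 18, 21 and 23 prove Proposition 7, and hence Theorem 3.

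## 4 Unboundedness results

The three constructions proving Theorem 4 follow one scheme. Let $W$ be a subdivision of the infinite hexagonal lattice. Label its vertices with finitely many labels, so that adjacent vertices get different labels. Let $F$ be the graph on the labels whose edges are the pairs occurring on edges of $W$. Let $\Gamma$ be a graph on the labels sharing no edge with $F$.

Obtain $G^+$ from $W$ by joining all vertices whose labels are adjacent in $\Gamma$. Obtain $G$ by deleting some of these new edges, which we call the *exceptional pairs*.

**Lemma 24.** *The finite induced subgraphs of $G$ have unbounded mim-width.*

*Proof.* Suppose that there are $\ell$ labels. In any cut of a finite induced subgraph of $W$, at least a $1/\ell^2$ fraction of the edges of an induced matching have the same label on each side. These edges remain an induced matching of that cut in $G$. Now apply Lemma 5. ∎

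In the first two constructions, the two sides of the bipartition of the lattice are labelled $b$ and $b^*$. The exceptional pairs are the neighbours labelled $a,c$ of each $b$-vertex, and the neighbours labelled $a^*,c^*$ of each $b^*$-vertex. If $u$ lies in an exceptional pair, $\bar u$ denotes its partner.

**Theorem 25.** *The class of $(K_6,P_3+P_2)$-free graphs has unbounded mim-width.*

*Proof.* Replace the lattice edges of the three directions by paths labelled $b\,d\,b^*$, $b\,a\,a^*b^*$ and $b\,c\,c^*b^*$, respectively. The graph $F$ has seven vertices and girth 5. Let $\Gamma$ be its complement.

The vertices of a clique have distinct labels. These labels induce a forest in $F$, since $W$ has no cycle of length at most 6. So a $K_6$ uses every label except $b$, or every label except $b^*$. It then contains an exceptional pair, which is impossible.

Let $uv$ be an edge with labels $\alpha,\beta$. A common non-neighbour of $u$ and $v$ is $\bar u$, or $\bar v$, or has its label in $N_F[\alpha]\cap N_F[\beta]$. We show that the common non-neighbours contain no induced $P_3$.

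If $\alpha\beta\in E(F)$, then neither $\bar u$ nor $\bar v$ is a common non-neighbour. Only the labels $\alpha,\beta$ remain, and they induce a matching.

Otherwise, $N_F[\alpha]\cap N_F[\beta]$ contains at most one label, so we may assume that $\bar u$ is a common non-neighbour. By symmetry, $\alpha=a$ and $\beta\in\{c,c^*\}$. If $\beta=c^*$, only $\bar u,\bar v$ remain. If $\beta=c$, the remaining $b$-vertices are adjacent to neither $\bar u$ nor $\bar v$. Lemma 24 completes the proof. ∎

**Theorem 26.** *The class of $(K_4,P_3+P_2+2P_1)$-free graphs has unbounded mim-width.*

*Proof.* Use paths labelled $b\,d\,b^*$, $b\,a\,a'a^*b^*$ and $b\,c\,c'c^*b^*$. Let $\Gamma$ consist of:

- the complete tripartite graph with parts $\{a,c^*\}$, $\{c,a^*\}$, $\{d\}$;
- the complete tripartite graph with parts $\{b\}$, $\{b^*\}$, $\{a',c'\}$;
- the edges $a'c$, $a'c^*$, $c'a$, $c'a^*$.

The construction is symmetric under exchanging the letters $a$ and $c$, and under exchanging starred and unstarred labels.

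The vertices not labelled $b$ or $b^*$ are 3-coloured by the label sets $\{a,c^*\}$, $\{c,a^*\}$, $\{d,a',c'\}$. The neighbourhood of a $b$-vertex is 2-coloured by $\{a,c,b^*\}$ and $\{d,a',c'\}$. Hence $G$ is $K_4$-free.

Up to symmetry, the table lists the possible common non-neighbours of the ends of an edge $uv$.

| Labels of $u,v$ | Labels of common non-neighbours | Further vertices |
|---|---|---|
| $a,b$ | $a,b,c^*$ | none |
| $b,d$ | $b,d$ | none |
| $a,a'$ | $a,a'$ | none |
| $b,b^*$ | $a,c,a^*,c^*,d$ | none |
| $b,a'$ | $a,a^*,d$ | none |
| $a,d$ | $a',b,b^*$ | none |
| $a,c'$ | $a',c^*$ | $\bar u$ |
| $a,c$ | $b,b^*$ | $\bar u,\bar v$ |
| $a,a^*$ | $a',b,b^*$ | $\bar u,\bar v$ |

In the first three rows, these vertices induce a graph of maximum degree at most 1.

In the next four rows, they induce a complete multipartite graph minus a matching. Such a graph is $(P_3+2P_1)$-free. Indeed, one of the two isolated vertices would lie in the part of the centre of the $P_3$, and it would then be adjacent to one of the leaves.

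In the last two rows, they induce the disjoint union of a complete bipartite graph and the edge $\bar u\bar v$, possibly joined completely to an independent set. This graph is $(P_3+2P_1)$-free as well. So $G$ is $(P_3+P_2+2P_1)$-free, and Lemma 24 applies. ∎

**Theorem 27.** *The class of $(K_4,P_3+2P_2)$-free graphs has unbounded mim-width.*

*Proof.* Draw the lattice as a brick wall and label all its vertices $b$. Replace the horizontal edges (from left to right) and the vertical edges (from top to bottom) by paths labelled, respectively,
$$b\,c\,p\,x\,b\,y\,q\,a\,b\qquad\text{and}\qquad b\,d\,p\,x\,b\,y\,q\,d\,b.$$
Let $\Gamma$ be the complete tripartite graph with parts $\{a,x\}$, $\{c,y\}$, $\{d\}$, together with the path $a\,p\,b\,q\,c$.

A lattice vertex $v$ has neighbours $a_v,c_v,d_v$ in $W$. Let $w_v$ be the other neighbour of $d_v$. The exceptional pairs are $a_vc_v$, together with $w_va_v$ if $w_v$ is labelled $p$, and $w_vc_v$ if it is labelled $q$. The construction is symmetric under simultaneously exchanging $a\leftrightarrow c$, $p\leftrightarrow q$ and $x\leftrightarrow y$.

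*The graph $G$ is $K_4$-free.* The label sets $\{a,x\}$ and $\{c,y\}$ induce independent sets, and the only edges inside $\{d,p,q\}$ are the $d_vw_v$. So a $K_4$ with no $b$-vertex contains some $d_vw_v$ and a vertex from each of the first two sets. However, if $w_v$ is labelled $p$, then it has no neighbour labelled $c$ or $y$, and the other case is symmetric.

Now consider a $K_4$ containing a $b$-vertex $v$. It contains at most one vertex labelled $p$ or $q$. As $a_v\not\sim c_v$, it contains exactly one, together with two adjacent $W$-neighbours of $v$. If these two are labelled $x,y$, they have no common neighbour labelled $p$ or $q$. Otherwise one of them is $d_v$, so the fourth vertex is $w_v$. But $w_v$ is adjacent to neither $a_v$ nor $c_v$.

*The graph $G^+$ is $(P_3+2P_2)$-free.* Up to symmetry, the edges of $W$ have labels $ba$, $bd$, $bx$, $cp$, $dp$ or $xp$. The common non-neighbours of their ends have labels in, respectively,
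$$\{a,b,x\},\quad\{b,d\},\quad\{a,b,x\},\quad\{c,p,y\},\quad\{d,p,q\},\quad\{p,q,x\}.$$
These sets are independent in $\Gamma$. Moreover, the ends of every three-vertex path of $W$ have labels adjacent in $\Gamma$. Hence no edge of $W$ is anticomplete to an induced $P_3$ of $G^+$, and every induced $P_3$ of $G^+$ contains a new edge.

An induced $P_3+2P_2$ in $G^+$ would therefore give an induced $3P_2$ in $\Gamma$. But an induced matching of $\Gamma$ has at most one edge in the tripartite part and at most one on the path $apbqc$.

*The graph $G$ is $(P_3+2P_2)$-free.* By the above, an induced copy must contain an exceptional pair, say at $v$. We may assume that $w_v$ is labelled $p$. The common non-neighbours of $a_v,c_v$ are $w_v$ and some $b$-vertices. Those of $a_v,w_v$ are $c_v$ and some vertices labelled $x$ or $q$. A component containing none of $a_v,c_v,w_v$ would thus have no edge. So these three vertices lie in different components of the copy.

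In the copy, a neighbour of $w_v$ is then labelled $b$. A neighbour of $c_v$ is labelled $x$ or $q$, and hence $x$, since $bq\in E(\Gamma)$. A neighbour of $a_v$ is labelled $c$, $y$ or $p$. It is therefore adjacent to one of the two previous neighbours, a contradiction. Lemma 24 completes the proof. ∎

## 5 Dichotomy

*Proof of Theorem 2.* The listed classes have bounded and quickly computable mim-width by Theorems 1 and 3. For the converse, by Theorem 1, it suffices to consider $H=sP_1+tP_2+uP_3$ with $u\ge1$ and $t+u\ge2$.

- If $r\ge6$, then $P_3+P_2\subseteq_iH$, and Theorem 25 applies.
- If $r=5$ and $H\not\subseteq_i2P_3$, then $P_3+P_2+P_1\subseteq_iH$, and the mim-width is unbounded by [12].
- Let $r=4$ and $H\not\subseteq_i2P_3+P_1$. If $t+u\ge3$, then $P_3+2P_2\subseteq_iH$, and Theorem 27 applies. Otherwise $t+u=2$ and $s\ge2$. Then $P_3+P_2+2P_1\subseteq_iH$, and Theorem 26 applies.

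Finally, the mim-width of a $K_r$-free graph is bounded by a function of $r$ and its sim-width [8, Proposition 4.2]. So the sim-width is unbounded in these cases too. ∎

## 6 Concluding remarks and open problems

Because we use compactness, the proof of Theorem 3 gives neither an explicit bound on the mim-width nor an explicit degree for the running time. It would be useful to have both.

Theorem 2 does not cover $r=3$, where the classification from [4] remains incomplete. The family $H=sP_1+tP_2+uP_3$ is a natural place to continue.

We also leave open the question, highlighted in [12], of whether Independent Set is polynomial-time solvable given a decomposition of bounded sim-width. A quasi-polynomial algorithm is known [2].

## References

1. B. Bergougnoux, J. Dreier and L. Jaffke. A logic-based algorithmic meta-theorem for mim-width. *SODA 2023*, 3282–3304.
2. B. Bergougnoux, T. Korhonen and I. Razgon. New width parameters for independent set: one-sided-mim-width and neighbor-depth. arXiv:2302.10643.
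3. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM Journal on Computing* 25 (1996), 1305–1317.
4. N. Brettell, J. Horsfield, A. Munaro, G. Paesani and D. Paulusma. Bounding the mim-width of hereditary graph classes. *Journal of Graph Theory* 99 (2022), 117–151.
5. M. Chudnovsky, S. Hajebi and S. Spirkl. List-$k$-Coloring $H$-free graphs for all $k>4$. arXiv:2311.05713.
6. J. Dreier, N. Mählmann and S. Siebertz. The parameterized complexity of independent set and more when excluding a half-graph, co-matching, or matching. arXiv:2602.07606.
7. E. Galby, P. T. Lima, A. Munaro and A. Nikabadi. Maximum list $r$-colorable induced subgraphs in $kP_3$-free graphs. arXiv:2505.00412.
8. D. Y. Kang, O. Kwon, T. J. F. Strømme and J. A. Telle. A width parameter useful for chordal and co-comparability graphs. *Theoretical Computer Science* 704 (2017), 1–17.
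9. S. Kreutzer, R. Rabinovich and S. Siebertz. Polynomial kernels and wideness properties of nowhere dense graph classes. arXiv:1608.05637.
10. V. V. Lozin and J. Volz. The clique-width of bipartite graphs in monogenic classes. *International Journal of Foundations of Computer Science* 19 (2008), 477–494.
11. S. Mengel. Lower bounds on the mim-width of some graph classes. *Discrete Applied Mathematics* 248 (2018), 28–32.
12. A. Munaro and S. Yang. On algorithmic applications of sim-width and mim-width of $(H_1,H_2)$-free graphs. *Theoretical Computer Science* 955 (2023), 113825.
13. A. Nikabadi and P. Rzążewski. Induced packing treewidth II. Excluding a clique or a biclique. arXiv:2609.21615.
14. N. Robertson and P. D. Seymour. Graph minors. I. Excluding a forest. *Journal of Combinatorial Theory, Series B* 35 (1983), 39–61.
15. K. Tent and M. Ziegler. *A Course in Model Theory*. Cambridge University Press, 2012.
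16. M. Vatshelle. *New Width Parameters of Graphs*. PhD thesis, University of Bergen, 2012.
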